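\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\tens}{\otimes}
\newcommand{\I}{\mathds{1}}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\ph}{\varphi}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Sp}
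\DeclareMathOperator{\GKdim}{GKdim}

\numberwithin{equation}{section}

\begin{document}

\title[Slowly growing degrees]{Compact quantum groups with representations of slowly growing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krajczok and So{\l}tan proved that a uniform bound on the dimensions of irreducible representations forces a compact quantum group to be of Kac type. We prove an optimal quantitative form of this theorem: if the quantum dimension of a representation exceeds its dimension, then for every $n$ one of its first $n$ tensor powers contains an irreducible representation of dimension at least $n+1$. The bound is attained by $\mathrm{SU}_q(2)$. We also show that Gelfand--Kirillov dimension smaller than three implies Kac type, and that a compact quantum group is of Kac type if and only if the modular operators of its irreducible representations have a bounded number of distinct eigenvalues.
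\end{abstract}

\maketitle

\section{Introduction}

Every finite dimensional unitary representation $U$ of a compact quantum group $\GG$ comes with a positive operator $\rho_U$ which describes the modular properties of the Haar measure. The quantum group is \emph{of Kac type} if all these operators are trivial. Quantum groups whose irreducible representations have bounded dimensions (or \emph{degrees}) were used in \cite{DSV} in the study of property $(\mathrm{T})$, and J.~Krajczok and P.M.~So{\l}tan showed in \cite[Theorem 6.3]{KS} that they are all of Kac type. Equivalently, if $\rho_U\neq\I$ then tensor products of copies of $U$ and $\overline{U}$ contain irreducible representations of arbitrarily large degree (\cite[Corollary 6.5]{KS}). Their proof passes repeatedly to subsequences and does not give a rate of growth.

For \emph{quantum} dimensions the growth is known to be exponential whenever $\rho_U\neq\I$ (\cite[Proposition 4.3]{Pinzari}, see also \cite{Vergnioux} and \cite[Corollary 4.5]{DPR}). This says nothing about the degrees, which for $\mathrm{SU}_q(2)$ grow linearly. It is also known that subexponential growth of degrees makes the eigenvalues of $\rho_U$ symmetric under inversion (\cite[Proposition 3.2]{KS}, \cite[Theorem 3.4]{Krajczok}). We are not aware of any earlier lower bound on the rate of growth of degrees under the sole assumption $\rho_U\neq\I$.

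In this paper we find the best such bound. Let $P_n(U)$ be the largest degree of an irreducible subrepresentation of $U^{\tens n}$. Our main result (Theorem \ref{mainThm}) says that if $\rho_U\neq\I$ then
\[
\max\bigl\{P_1(U),\dotsc,P_n(U)\bigr\}\geq n+1\qquad\text{for every }n\in\NN.
\]
Thus, to conclude that $\rho_U=\I$ from a bound $N$ on degrees, one needs this bound only for the first $N$ tensor powers of $U$. The fundamental representation of $\mathrm{SU}_q(2)$ shows that $N-1$ powers are not enough. We also prove that $P_n(U)\geq n+1$ for all large $n$, and for all $n$ unless $P_n(U)$ grows exponentially. In the same sense the growth function of Banica and Vergnioux \cite{BV} is bounded below by that of $\mathrm{SU}_q(2)$ (Theorem \ref{growthThm}). In particular $\GG$ is of Kac type if the Gelfand--Kirillov dimension of $\Pol(\GG)$ is smaller than $3$, and the constant $3$ is optimal. Finally we show that in the theorem of Krajczok and So{\l}tan the degree can be replaced by the number of \emph{distinct} eigenvalues of $\rho$, which turns it into a characterization of Kac type (Theorem \ref{eigThm}).

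From \cite{KS} we take the idea of following the largest eigenvalue of $\rho$ along a sequence of irreducible representations, and our Lemma \ref{marginal} is a close relative of \cite[Theorem 5.3]{KS}. The main theorem of \cite{KS} is not used. For the general theory of compact quantum groups we rely on the book \cite{NT}.

Section \ref{notation} fixes the notation. In Section \ref{gaps} we show that a wide gap in the spectrum of $\rho$ produces two numbers, one preserved by tensoring on the right and the other by tensoring on the left. In Section \ref{polygon} we combine them into an invariant $\delta$ and prove that a representation with large $\delta$ and small degree has a wide gap. To use both numbers at once we need representations obtained from one another by tensoring on either side, and these are constructed in Section \ref{chains}. The theorems are proved in Section \ref{mainSect}. The appendix contains a short argument which applies when an extreme eigenvalue of $\rho_U$ is simple.

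\section{Notation}\label{notation}

Throughout, $\GG$ is a compact quantum group with Haar measure $\bh$. A \emph{representation} is a non-zero finite dimensional unitary representation $U\in\B(\cH_U)\tens\C(\GG)$. The tensor product $U_{13}V_{23}$ of representations is written $U\tens V$, and $U^{\tens 0}$ is the trivial representation. We identify each class $\alpha\in\Irr{\GG}$ with a fixed representative $U^\alpha$, write $n_\alpha$ for its dimension, and write $\alpha\cleq U$ if $\Mor(\alpha,U)\neq\{0\}$.

We will use the following properties of the positive invertible operators $\rho_U\in\B(\cH_U)$ (\cite[Section 1.4]{NT}):
\[
\rho_{U\oplus V}=\rho_U\oplus\rho_V,\qquad\rho_{U\tens V}=\rho_U\tens\rho_V,\qquad\rho_{\overline{U}}=(\rho_U^{-1})^\top,
\]
and $T\rho_U=\rho_VT$ for $T\in\Mor(U,V)$. The quantum dimension of $U$ is
\begin{equation}\label{qdim}
d(U)=\Tr\rho_U=\Tr\rho_U^{-1}.
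\end{equation}
The quantum group $\GG$ is of Kac type if and only if $\rho_\alpha=\I$ for all $\alpha\in\Irr{\GG}$ (\cite[Proposition 1.7.9]{NT}). Define two faithful states on $\B(\cH_U)$ by
\[
\ph_U^{\pm}(x)=d(U)^{-1}\Tr(\rho_U^{\pm1}x).
\]
The orthogonality relations (\cite[Theorem 1.4.3]{NT}) say that for irreducible $U$ and $x\in\B(\cH_U)$
\begin{equation}\label{orth}
(\id\tens\bh)\bigl(U(x\tens\I)U^*\bigr)=\ph_U^+(x)\I,\qquad
(\id\tens\bh)\bigl(U^*(x\tens\I)U\bigr)=\ph_U^-(x)\I.
\end{equation}

Put $\Gamma(U)=\|\rho_U\|$ and $\Lambda(U)=\max\{\Gamma(U),\Gamma(\overline{U})\}$, so that $\Spec(\rho_U)\subset[\Lambda(U)^{-1},\Lambda(U)]$. By \eqref{qdim}, if $\rho_U\neq\I$ then $\rho_U$ has eigenvalues on both sides of $1$. We say that $U$ has \emph{symmetric eigenvalues} if $\rho_U$ and $\rho_U^{-1}$ have the same eigenvalues with the same multiplicities.

Growth will be measured by
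\[
P_n(U)=\max\bigl\{n_\alpha\bigm|\alpha\cleq U^{\tens n}\bigr\}\qquad\text{and}\qquad b_n(U)=\sum n_\alpha^2,
\]
where the sum runs over all $\alpha\in\Irr{\GG}$ such that $\alpha\cleq U^{\tens k}$ for some $k\in\{0,\dotsc,n\}$. The irreducible subrepresentations of $\overline{U}^{\tens k}$ are the conjugates of those of $U^{\tens k}$, so both sequences are the same for $U$ and $\overline{U}$. For the fundamental representation of $\mathrm{SU}_q(2)$ with $0<q<1$ we have $\rho_U\neq\I$ and
\begin{equation}\label{suq2}
P_n(U)=n+1,\qquad b_n(U)=\sum_{k=0}^n(k+1)^2.
\end{equation}

\section{Gaps in the spectrum of $\rho_U$ operators}\label{gaps}

\begin{lemma}\label{marginal}
Let $U$ be a representation, $\alpha,\beta\in\Irr{\GG}$ and $x\in\B(\cH_\alpha)$.
\begin{enumerate}
\item If $T\in\Mor(\beta,\alpha\tens U)$ is an isometry then $\ph_\beta^+\bigl(T^*(x\tens\I)T\bigr)=\ph_\alpha^+(x)$.
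\item If $T\in\Mor(\beta,U\tens\alpha)$ is an isometry then $\ph_\beta^-\bigl(T^*(\I\tens x)T\bigr)=\ph_\alpha^-(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $T$ intertwines $U^\beta$ and $U^\alpha_{13}U_{23}$. Since $U_{23}$ is a unitary commuting with $x\tens\I\tens\I$, we get
\[
U^\beta\bigl(T^*(x\tens\I)T\tens\I\bigr)(U^\beta)^*
=(T^*\tens\I)\,U^\alpha_{13}(x\tens\I\tens\I)(U^\alpha_{13})^*\,(T\tens\I).
\]
In the second case $T$ intertwines $U^\beta$ and $U_{13}U^\alpha_{23}$, and in the same way
\[
(U^\beta)^*\bigl(T^*(\I\tens x)T\tens\I\bigr)U^\beta
=(T^*\tens\I)\,(U^\alpha_{23})^*(\I\tens x\tens\I)U^\alpha_{23}\,(T\tens\I).
\]
Now apply $\id\tens\bh$ to these identities and use \eqref{orth}.
\end{proof}

For a representation $V$ and $t>0$ let $e_V(t)$ be the spectral projection of $\rho_V$ corresponding to the interval $(t,+\infty)$, and put
\[
u_V(t)=\ph_V^+\bigl(e_V(t)\bigr),\qquad v_V(t)=\ph_V^-\bigl(e_V(t)\bigr),\qquad p_V(t)=\bigl(u_V(t),v_V(t)\bigr)\in[0,1]^2.
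\]
Thus $p_V$ is a step function which jumps precisely at the eigenvalues of $\rho_V$. Given $\Lambda\geq1$ we say that $V$ has a \emph{$\Lambda$-gap at $t$} if
\[
\Spec(\rho_V)\cap[t\Lambda^{-1},t\Lambda]=\emptyset.
\]

\begin{proposition}\label{frozen}
Let $U$ be a representation and let $\alpha,\beta\in\Irr{\GG}$ satisfy $\beta\cleq\alpha\tens U$. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $\beta\cleq U\tens\alpha$,
\item[(b)] $\alpha$ and $\beta$ have symmetric eigenvalues.
\end{enumerate}
If $\beta$ has a $\Lambda(U)$-gap at $t$ then $p_\alpha(t)=p_\beta(t)$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(U)$ and let $T\in\Mor(\beta,\alpha\tens U)$ be an isometry. If $\rho_\beta\xi=\nu\xi$ then $T\xi$ is a sum of tensors $\eta\tens\zeta$ with $\rho_\alpha\eta=\lambda\eta$, $\rho_U\zeta=\mu\zeta$ and $\lambda\mu=\nu$. By assumption either $\nu>t\Lambda$, in which case every such $\lambda$ is greater than $t$, or $\nu<t\Lambda^{-1}$, in which case every such $\lambda$ is smaller than $t$. Hence
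\[
\bigl(e_\alpha(t)\tens\I\bigr)T=Te_\beta(t),
\]
and the first part of Lemma \ref{marginal} gives $u_\alpha(t)=u_\beta(t)$.

Under condition (a) the same argument with an isometry in $\Mor(\beta,U\tens\alpha)$ and the second part of Lemma \ref{marginal} gives $v_\alpha(t)=v_\beta(t)$.

Under condition (b) the representation $\beta$ has a $\Lambda$-gap at $1/t$, hence at every $s$ close to $1/t$. Therefore $u_\alpha(s)=u_\beta(s)$ for all such $s$. It remains to note that for any $V$ with symmetric eigenvalues $\lambda_1,\dotsc,\lambda_N$
\[
v_V(t)=\frac{1}{d(V)}\sum_{\lambda_i>t}\lambda_i^{-1}=\frac{1}{d(V)}\sum_{\lambda_i<1/t}\lambda_i=1-\lim_{s\nearrow1/t}u_V(s).\qedhere
\]
\end{proof}

\section{The polygon of eigenvalues}\label{polygon}

Let $V$ be a representation of dimension $N$ and let $\lambda_1\geq\dotsm\geq\lambda_N$ be the eigenvalues of $\rho_V$. We call the points
\[
x_j=(u_j,v_j)=\frac{1}{d(V)}\sum_{i=1}^j\bigl(\lambda_i,\lambda_i^{-1}\bigr),\qquad j\in\{0,\dotsc,N\}
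\]
the \emph{vertices} of $V$. By \eqref{qdim} we have $x_0=(0,0)$ and $x_N=(1,1)$, and the remaining vertices lie in the open unit square. Each $p_V(t)$ is a vertex. (The polygon through the vertices is what statisticians call the Lorenz curve of the pair $\ph_V^+,\ph_V^-$.) Put $\delta(V)=0$ if $\rho_V=\I$, and otherwise
\[
\delta(V)=\max_{0<j<N}\log\frac{u_j(1-v_j)}{v_j(1-u_j)}.
\]
If $\rho_V\neq\I$ then $u_1/v_1=\Gamma(V)^2>1$, so also $1-v_1>1-u_1$. Consequently
\begin{equation}\label{deltaGamma}
\delta(V)>2\log\Gamma(V)>0\qquad\text{whenever }\rho_V\neq\I.
\end{equation}

The level sets of the function being maximized are hyperbolas. For $\delta>0$ let
\[
r=\frac{1}{2\sinh(\delta/2)},\qquad a_{\pm}=re^{\pm\delta/2},
\]
so that $a_+a_-=r^2$ and $a_+-a_-=1$, and define
\[
K_\delta=\bigl\{(u,v)\in\RR^2\bigm|u<a_+,\ (a_+-u)(a_-+v)\geq r^2\bigr\}.
\]
This closed set is the epigraph of a strictly convex function. Its boundary consists of the points
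\[
w_\delta(t)=\bigl(a_+-rt,\ rt^{-1}-a_-\bigr),\qquad t>0,
\]
among which are $w_\delta(e^{\delta/2})=(0,0)$ and $w_\delta(e^{-\delta/2})=(1,1)$. The identity
\[
(a_+-u)(a_-+v)-r^2=a_-\bigl(e^\delta v(1-u)-u(1-v)\bigr)
\]
shows that $\delta(V)\leq\delta$ if and only if all vertices of $V$ belong to $K_\delta$. It also shows that $\delta(V)\geq\delta$ if one of $x_1,\dotsc,x_{N-1}$ lies on the boundary of $K_\delta$.

If $\rho_V\neq\I$, a number $t>0$ will be called a \emph{contact parameter} of $V$ when $w_{\delta(V)}(t)$ is one of $x_1,\dotsc,x_{N-1}$. By the definition of $\delta(V)$ such a number exists.

\begin{lemma}\label{length}
If $\rho_V\neq\I$, $N=\dim V$ and $\delta=\delta(V)$ then
\[
\frac{1}{d(V)}\geq2r\sinh\frac{\delta}{2N}.
\]
\end{lemma}

\begin{proof}
The argument imitates the classical proof that the regular polygon has the largest perimeter among convex polygons with a given number of sides contained in a disc. For $u,v\geq0$ put $\ell(u,v)=\sqrt{uv}$. The function $\ell$ is homogeneous of degree one, and the Cauchy--Schwarz inequality gives $\ell(y+y')\geq\ell(y)+\ell(y')$. Moreover
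\[
\ell(x_j-x_{j-1})=\frac{1}{d(V)},\qquad
\ell\bigl(w_\delta(t')-w_\delta(t)\bigr)=2r\sinh\Bigl(\frac12\log\frac{t}{t'}\Bigr)\quad\text{for }t\geq t'.
\]

Let $y_0=x_0$. For $j\in\{1,\dotsc,N\}$ let $y_j$ be the last point of $K_\delta$ on the half-line which starts at $x_{j-1}$ and passes through $x_j$. Then $x_j$ lies on the segment $[x_{j-1},y_j]$, and each $y_j$ is of the form $w_\delta(t_j)$. Since $x_N$ is a boundary point of the strictly convex set $K_\delta$, we have $y_N=x_N$. Hence $t_0/t_N=e^\delta$.

We claim that $t_0\geq t_1\geq\dotsm\geq t_N$, i.e.~that the first coordinate of $y_j$ is non-decreasing in $j$. For the pair $y_0,y_1$ this is clear. For $j\geq2$ the points $y_{j-1}$ and $y_j$ lie on half-lines starting at $x_{j-1}$ with slopes $\lambda_{j-1}^{-2}\leq\lambda_j^{-2}$ respectively. As $K_\delta$ is an epigraph, it contains the point of the second half-line which has the same first coordinate as $y_{j-1}$. This proves the claim.

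It follows that $y_j-y_{j-1}$ has non-negative coordinates, and so
\[
\frac{1}{d(V)}+\ell(y_j-x_j)=\ell(y_j-x_{j-1})\geq\ell(y_j-y_{j-1})+\ell(y_{j-1}-x_{j-1}).
\]
When we sum over $j$, the terms $\ell(y_j-x_j)$ cancel, because $y_0=x_0$ and $y_N=x_N$. By convexity of $\sinh$ on $[0,+\infty)$ we obtain
\[
\frac{N}{d(V)}\geq2r\sum_{j=1}^N\sinh\Bigl(\frac12\log\frac{t_{j-1}}{t_j}\Bigr)\geq2rN\sinh\frac{\delta}{2N}.\qedhere
\]
\end{proof}

\begin{proposition}\label{contact}
Assume that $\rho_V\neq\I$ and let $t$ be a contact parameter of $V$. Then $p_V(t)=w_{\delta(V)}(t)$ and
\[
\Bigl|\log\frac{\lambda}{t}\Bigr|\geq\frac{\delta(V)}{2\dim V},\qquad\lambda\in\Spec(\rho_V).
\]
\end{proposition}

\begin{proof}
Write $\delta=\delta(V)$, $d=d(V)$, $N=\dim V$ and let $w_\delta(t)=x_j$ with $0<j<N$. The neighboring vertices $x_{j-1}$ and $x_{j+1}$ belong to $K_\delta$, which means that
\[
\Bigl(rt+\frac{\lambda_j}{d}\Bigr)\Bigl(\frac{r}{t}-\frac{1}{\lambda_jd}\Bigr)\geq r^2,\qquad
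\Bigl(rt-\frac{\lambda_{j+1}}{d}\Bigr)\Bigl(\frac{r}{t}+\frac{1}{\lambda_{j+1}d}\Bigr)\geq r^2.
\]
After expansion these inequalities become
\[
2r\sinh\Bigl(\log\frac{\lambda_j}{t}\Bigr)\geq\frac1d,\qquad
2r\sinh\Bigl(\log\frac{t}{\lambda_{j+1}}\Bigr)\geq\frac1d.
\]
By Lemma \ref{length} both logarithms are at least $\frac{\delta}{2N}$. This gives the estimate for all eigenvalues. It also shows that $\lambda_j>t>\lambda_{j+1}$, so $p_V(t)=x_j$.
\end{proof}

\begin{corollary}\label{key}
Let $U$ be a representation and let $\alpha,\beta\in\Irr{\GG}$ satisfy $\beta\cleq\alpha\tens U$ together with condition {\rm(a)} or {\rm(b)} of Proposition \ref{frozen}. If $\delta(\beta)>\delta(\alpha)$ then $\beta$ does not have a $\Lambda(U)$-gap at any of its contact parameters, and
\[
\delta(\beta)\leq2n_\beta\log\Lambda(U).
\]
\end{corollary}

\begin{proof}
Let $t$ be a contact parameter of $\beta$. If $\beta$ had a $\Lambda(U)$-gap at $t$, Propositions \ref{frozen} and \ref{contact} would give $p_\alpha(t)=p_\beta(t)=w_{\delta(\beta)}(t)$. Then $\alpha$ would have a vertex lying in the open unit square and on the boundary of $K_{\delta(\beta)}$, so $\delta(\alpha)\geq\delta(\beta)$, contrary to the assumption. Hence $\rho_\beta$ has an eigenvalue $\lambda$ with $|\log(\lambda/t)|\leq\log\Lambda(U)$, and the inequality follows from Proposition \ref{contact}.
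\end{proof}

The next proposition goes in the opposite direction: without a gap, $\delta$ can be increased. It will be used only for Theorem \ref{growthThm}. Its proof follows the pattern of the Neyman--Pearson lemma.

\begin{proposition}\label{increase}
Let $U$ be a representation with symmetric eigenvalues. Let $\alpha\in\Irr{\GG}$ satisfy $\rho_\alpha\neq\I$ and let $t$ be a contact parameter of $\alpha$. If $\alpha$ does not have a $\Lambda(U)$-gap at $t$ then $\delta(\beta)>\delta(\alpha)$ for some $\beta\cleq\alpha\tens U$.
\end{proposition}

\begin{proof}
Put $\delta=\delta(\alpha)$ and suppose that $\delta(\beta)\leq\delta$ for all $\beta\cleq\alpha\tens U$. Consider the linear function $L(u,v)=t^{-1}u-tv$. For $(u,v)\in K_\delta$ the inequality between arithmetic and geometric means gives
\[
t^{-1}(a_+-u)+t(a_-+v)\geq2r,
\]
with equality exactly at $w_\delta(t)$. So $L$ attains its maximum $M$ on $K_\delta$ at this point and nowhere else. For a representation $V$ with eigenvalues $\lambda_i$ define
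\[
F(V)=\sum_i\max\Bigl\{\frac{\lambda_i}{t}-\frac{t}{\lambda_i},\,0\Bigr\}=d(V)L\bigl(p_V(t)\bigr).
\]
By Proposition \ref{contact} we have $F(\alpha)=Md(\alpha)$.

If $\beta\cleq\alpha\tens U$ then all vertices of $\beta$ lie in $K_\delta$, so $F(\beta)\leq Md(\beta)$. The inequality is strict when $t\in\Spec(\rho_\beta)$, because in that case $L$ takes the same value at $p_\beta(t)$ and at the next vertex. Since $F$ and $d$ are additive on direct sums,
\begin{equation}\label{upper}
F(\alpha\tens U)\leq Md(\alpha)d(U),
\end{equation}
with strict inequality if $t\in\Spec(\rho_\alpha\tens\rho_U)$. On the other hand, let $\lambda$ and $\mu$ run through the eigenvalues of $\rho_\alpha$ and $\rho_U$, counted with multiplicities. By \eqref{qdim}
\begin{equation}\label{lower}
F(\alpha\tens U)\geq\sum_{\lambda>t}\sum_\mu\Bigl(\frac{\lambda\mu}{t}-\frac{t}{\lambda\mu}\Bigr)=F(\alpha)d(U)=Md(\alpha)d(U).
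\end{equation}

Thus \eqref{upper} and \eqref{lower} are equalities. The first shows that $\lambda\mu$ is never equal to $t$, and then the second shows that $\lambda\mu>t$ if and only if $\lambda>t$. Taking $\mu=\Lambda(U)^{\pm1}$ we find that $\alpha$ has a $\Lambda(U)$-gap at $t$, a contradiction.
\end{proof}

\section{Two-sided chains of irreducible representations}\label{chains}

In general $\alpha\tens U$ and $U\tens\alpha$ need not have any irreducible subrepresentation in common. We now show that condition (a) of Proposition \ref{frozen} can nevertheless be satisfied along arbitrarily long chains.

\begin{theorem}\label{chainThm}
For every representation $U$ and every $n\in\NN$ there are $\alpha_0,\dotsc,\alpha_n\in\Irr{\GG}$ such that $\alpha_0$ is trivial and for $k\in\{1,\dotsc,n\}$
\[
\alpha_k\cleq\alpha_{k-1}\tens U,\qquad\alpha_k\cleq U\tens\alpha_{k-1},\qquad\Gamma(\alpha_k)=\Gamma(U)^k.
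\]
In particular $\alpha_k\cleq U^{\tens k}$.
\end{theorem}

The proof is a fixed point argument using the trace of a cyclic permutation. Such traces are familiar from the theory of Frobenius--Schur indicators (\cite{KSZ}). The argument was suggested by the problem of coloring cycles by quantum measurements, where one also has to show that two neighboring measurements can give the same outcome (cf.~\cite{color}).

\begin{proof}[Proof of Theorem \ref{chainThm}]
Write $\cH=\cH_U$ and let $E$ be the spectral projection of $\rho_U$ for the eigenvalue $\Gamma(U)$. Then $E^{\tens k}$ is the spectral projection of $\rho_U^{\tens k}$ for its largest eigenvalue $\Gamma(U)^k$, so it commutes with $\End(U^{\tens k})$. Let $S$ be the cyclic shift on $\cH^{\tens n}$:
\[
S(\xi_1\tens\dotsm\tens\xi_n)=\xi_n\tens\xi_1\tens\dotsm\tens\xi_{n-1}.
\]
It satisfies $S(x\tens\I)=(\I\tens x)S$ for $x\in\B(\cH^{\tens(n-1)})$. Computing the trace in a product basis we get
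\[
\Tr(SE^{\tens n})=\Tr E\neq0.
\]

For $\alpha\in\Irr{\GG}$ let $z_\alpha^k$ be the projection onto the $\alpha$-isotypic component of $U^{\tens k}$. It is central in $\End(U^{\tens k})$, and $z_\beta^l\tens\I^{\tens(k-l)}$ belongs to this algebra for $l\leq k$. Therefore all the projections $z_\alpha^k\tens\I^{\tens(n-k)}$ commute, and for each $(\alpha_1,\dotsc,\alpha_n)$ the product
\[
Z=\prod_{k=1}^n\bigl(z_{\alpha_k}^k\tens\I^{\tens(n-k)}\bigr)
\]
is a projection in $\End(U^{\tens n})$. Finitely many of these products are non-zero and their sum is $\I$. Hence we can fix $(\alpha_1,\dotsc,\alpha_n)$ so that $\Tr(SZE^{\tens n})\neq0$. Let $\alpha_0$ be trivial and put
\[
Y=\prod_{k=1}^{n-1}\bigl(z_{\alpha_k}^k\tens\I^{\tens(n-1-k)}\bigr)\in\B(\cH^{\tens(n-1)}).
\]
Since $Z$ commutes with $E^{\tens n}$ and $Z=(Y\tens\I)Z$, we have
\[
0\neq\Tr(SZE^{\tens n})=\Tr(ZSZE^{\tens n})=\Tr\bigl(Z(\I\tens Y)SZE^{\tens n}\bigr).
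\]
Thus the three operators $Z(Y\tens\I)$, $Z(\I\tens Y)$ and $ZE^{\tens n}$ are non-zero. The projections $Z$ and $Y$ are dominated by each of their factors, so for $k\in\{1,\dotsc,n\}$
\[
z_{\alpha_k}^k\bigl(z_{\alpha_{k-1}}^{k-1}\tens\I\bigr)\neq0,\qquad
z_{\alpha_k}^k\bigl(\I\tens z_{\alpha_{k-1}}^{k-1}\bigr)\neq0,\qquad
z_{\alpha_k}^kE^{\tens k}\neq0.
\]
The range of $z_{\alpha_{k-1}}^{k-1}\tens\I$ carries a multiple of $\alpha_{k-1}\tens U$, and the range of $\I\tens z_{\alpha_{k-1}}^{k-1}$ carries a multiple of $U\tens\alpha_{k-1}$. The three relations above therefore give the three required properties.
\end{proof}

\section{Slow growth of degrees implies Kac type}\label{mainSect}

None of the statements in this section changes when $U$ is replaced by $\overline{U}$. In the proofs we will therefore assume that $\Gamma(U)=\Lambda(U)$ and denote this number by $\Lambda$. If $\rho_U\neq\I$ then $\Lambda>1$.

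\begin{theorem}\label{mainThm}
Let $U$ be a representation of $\GG$ with $\rho_U\neq\I$. Then for every $n\in\NN$
\[
\max\bigl\{P_1(U),\dotsc,P_n(U)\bigr\}\geq n+1.
\]
Consequently $\GG$ is of Kac type provided that for each $\alpha\in\Irr{\GG}$ there is $n\in\NN$, possibly depending on $\alpha$, such that all irreducible subrepresentations of $\alpha,\alpha^{\tens2},\dotsc,\alpha^{\tens n}$ have dimension at most $n$.
\end{theorem}

\begin{proof}
Let $\alpha_0,\dotsc,\alpha_n$ be given by Theorem \ref{chainThm}. We have $\delta(\alpha_0)=0$, while $\delta(\alpha_n)>2n\log\Lambda$ by \eqref{deltaGamma}. Let $k$ be the smallest index with $\delta(\alpha_k)>2n\log\Lambda$. Then $k\geq1$ and $\delta(\alpha_k)>\delta(\alpha_{k-1})$, so Corollary \ref{key} gives
\[
2n\log\Lambda<\delta(\alpha_k)\leq2n_{\alpha_k}\log\Lambda.
\]
Hence $P_k(U)\geq n_{\alpha_k}\geq n+1$.
\end{proof}

By \eqref{suq2} the bound cannot be improved for any $n$. Taking $n=\sup_\alpha n_\alpha$, when this number is finite, we recover \cite[Theorem 6.3]{KS}.

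We turn to individual tensor powers and to the growth function $b_n(U)$.

\begin{theorem}\label{growthThm}
Let $U$ be a representation of $\GG$ with $\rho_U\neq\I$. Then the inequalities
\begin{equation}\label{bounds}
P_n(U)\geq n+1,\qquad b_n(U)\geq\sum_{k=0}^n(k+1)^2
\end{equation}
hold for all sufficiently large $n$. More precisely:
\begin{enumerate}
\item if all irreducible subrepresentations of the tensor powers of $U$ have symmetric eigenvalues, then \eqref{bounds} holds for every $n\in\NN$,
\item otherwise there is $c>1$ such that $P_n(U)\geq c^n$ for every $n\in\NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $k\geq0$ let $\delta_k=\max\{\delta(\beta)\mid\beta\cleq U^{\tens k}\}$ and choose $\beta_k\cleq U^{\tens k}$ with $\delta(\beta_k)=\delta_k$. Some $\beta\cleq U^{\tens k}$ has $\Gamma(\beta)=\Lambda^k$, so by \eqref{deltaGamma}
\[
\delta_k>2k\log\Lambda,\qquad k\geq1.
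\]
In particular $\delta_1>0=\delta_0$.

Suppose that $\delta_k>\delta_{k-1}$ for some $k\geq1$. There is $\alpha\cleq U^{\tens(k-1)}$ with $\beta_k\cleq\alpha\tens U$, and it satisfies $\delta(\alpha)<\delta(\beta_k)$. By Corollary \ref{key}, now used with condition (b), we have $\delta_k\leq2n_{\beta_k}\log\Lambda$, whence $n_{\beta_k}\geq k+1$. By the same corollary $\beta_k$ has no $\Lambda$-gap at its contact parameters. Since $U$ has symmetric eigenvalues, Proposition \ref{increase} gives $\delta_{k+1}>\delta_k$.

By induction the sequence $(\delta_k)$ is strictly increasing and $n_{\beta_k}\geq k+1$ for all $k\geq0$. The classes $\beta_k$ are then pairwise distinct, and \eqref{bounds} follows.

(2) Let $\alpha\cleq U^{\tens k}$ have non-symmetric eigenvalues. According to \cite[Theorem 3.4]{Krajczok}, a representation $V$ has symmetric eigenvalues if $P_j(V)/a^j\to0$ for every $a>1$. Thus $\limsup_jP_j(\alpha)^{1/j}>1$. Since $P_{jk}(U)\geq P_j(\alpha)$, the number $c=\limsup_nP_n(U)^{1/n}$ is greater than $1$. Clearly $P_{m+n}(U)\leq P_m(U)P_n(U)$, so Fekete's lemma gives $c=\inf_nP_n(U)^{1/n}$. Hence $P_n(U)\geq c^n$ and $b_n(U)\geq c^{2n}$ for all $n$, and \eqref{bounds} holds for large $n$.
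\end{proof}

The number $b_n(U)$ is the dimension of the space spanned by products of at most $n$ matrix elements of $U$. The Gelfand--Kirillov dimension of the algebra $\Pol(\GG)$ of matrix elements of representations is therefore
\[
\GKdim\Pol(\GG)=\sup_U\,\limsup_{n\to\infty}\frac{\log b_n(U)}{\log n}
\]
(\cite[Section 3]{DPR}). Theorem \ref{growthThm} immediately gives the following corollary.

\begin{corollary}\label{GK}
Each of the following conditions implies that $\GG$ is of Kac type:
\begin{enumerate}
\item for every $\alpha\in\Irr{\GG}$ we have $P_n(\alpha)\leq n$ for infinitely many $n$,
\item $\GKdim\Pol(\GG)<3$.
\end{enumerate}
\end{corollary}

The constant $3$ is optimal, as it is the Gelfand--Kirillov dimension of $\Pol(\mathrm{SU}_q(2))$. In our last theorem the multiplicities of eigenvalues, and hence the degrees, are unrestricted.

\begin{theorem}\label{eigThm}
Let $U$ be a representation of $\GG$ with $\rho_U\neq\I$. Then for every $n\in\NN$ there is $\alpha\cleq U^{\tens n}$ such that
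\[
\#\Spec(\rho_\alpha)>1+\log_3(n+1).
\]
Consequently $\GG$ is of Kac type if and only if $\sup\bigl\{\#\Spec(\rho_\alpha)\bigm|\alpha\in\Irr{\GG}\bigr\}<+\infty$.
\end{theorem}

\begin{proof}
Let $\alpha_0,\dotsc,\alpha_n$ be given by Theorem \ref{chainThm}. We first note how gaps travel down the chain. Suppose that $k\geq1$, $g>1$ and $p_{\alpha_k}$ is constant on the open interval $(t\Lambda^{-g},t\Lambda^g)$. Then $\alpha_k$ has a $\Lambda$-gap at every point of $(t\Lambda^{1-g},t\Lambda^{g-1})$. By Proposition \ref{frozen} the function $p_{\alpha_{k-1}}$ is constant on this smaller interval, with the same value.

Write the distinct eigenvalues of $\rho_{\alpha_n}$ as $\Lambda^{n-2s_i}$, where $0=s_1<\dotsm<s_m\leq n$. The smallest one is less than $1$, so $2s_m>n$. Fix $i<m$ and put
\[
g=s_{i+1}-s_i,\qquad t=\Lambda^{n-s_i-s_{i+1}},\qquad l=\lceil g\rceil-1\in\{0,\dotsc,n-1\}.
\]
The function $p_{\alpha_n}$ is constant on $(t\Lambda^{-g},t\Lambda^g)$. Applying the above observation $l$ times we get $p_{\alpha_{n-l}}(t)=p_{\alpha_n}(t)$. Denote this point by $(u,v)$; both coordinates are positive. The eigenvalues of $\rho_{\alpha_n}$ which exceed $t$ are at least $\Lambda^{n-2s_i}$, and all eigenvalues of $\rho_{\alpha_{n-l}}$ are at most $\Lambda^{n-l}$. Therefore
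\[
\Lambda^{2(n-2s_i)}\leq\frac{u}{v}\leq\Lambda^{2(n-l)}.
\]
It follows that $g\leq l+1\leq2s_i+1$, that is $2s_{i+1}+1\leq3(2s_i+1)$. Hence $n+1<2s_m+1\leq3^{m-1}$, which is the required estimate for $\alpha=\alpha_n$.
\end{proof}

\begin{remark}
We do not know whether the logarithmic rate in Theorem \ref{eigThm} can be improved. Nor have we proved that \eqref{bounds} holds for every single $n$ without any assumption. By Theorem \ref{growthThm} and Proposition \ref{simple} below it can fail for at most finitely many $n$, and only if $P_n(U)$ grows exponentially and both extreme eigenvalues of $\rho_U$ are multiple. Theorem \ref{mainThm} has no such exceptions.
\end{remark}

\renewcommand{\thesection}{A}
\setcounter{proposition}{0}
\setcounter{equation}{0}

\section*{Appendix: Representations with a simple extreme eigenvalue}

\begin{proposition}\label{simple}
Let $U$ be a representation with $\rho_U\neq\I$. If the largest or the smallest eigenvalue of $\rho_U$ is simple, then \eqref{bounds} holds for every $n\in\NN$.
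\end{proposition}

\begin{proof}
Passing to $\overline{U}$ if necessary, we may assume that $\Gamma=\Gamma(U)>1$ is a simple eigenvalue. Then $\Gamma^k$ is a simple eigenvalue of $\rho_U^{\tens k}$, so there is exactly one $\alpha_k\cleq U^{\tens k}$ with $\Gamma(\alpha_k)=\Gamma^k$, and $\alpha_k\cleq\alpha_{k-1}\tens U$. These classes are pairwise distinct, so it is enough to show that their dimensions increase strictly.

Put $\alpha=\alpha_{k-1}$, $\beta=\alpha_k$ and let $T\in\Mor(\beta,\alpha\tens U)$ be an isometry. Let $E_\alpha$, $E_\beta$ and $E$ be the rank one spectral projections of $\rho_\alpha$, $\rho_\beta$ and $\rho_U$ for their largest eigenvalues. Then
\[
T^*(E_\alpha\tens\I)T\geq T^*(E_\alpha\tens E)T=E_\beta.
\]
Applying $\ph_\beta^+$ and Lemma \ref{marginal} we get $d(\beta)\geq\Gamma d(\alpha)$ (cf.~\cite[Proposition 6.2]{KS}). The same lemma shows that the positive operator $y=\rho_\alpha^{-1}\tens(\Gamma\rho_U^{-1}-\I)$ satisfies
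\[
0\leq\ph_\beta^+(T^*yT)=\frac{\Gamma n_\beta}{d(\beta)}-\frac{n_\alpha}{d(\alpha)}.
\]
If this number were zero, faithfulness of $\ph_\beta^+$ would give $yT=0$, i.e.~$(\rho_\alpha^{-1}\tens\I)T=\Gamma T\rho_\beta^{-1}$. Then $T^*(\rho_\alpha^{-2}\tens\I)T=\Gamma^2\rho_\beta^{-2}$, and Lemma \ref{marginal} together with \eqref{qdim} would give $1=\Gamma^2$. So the inequality is strict, and
\[
n_\beta>\frac{d(\beta)}{\Gamma d(\alpha)}\,n_\alpha\geq n_\alpha.\qedhere
\]
\end{proof}

\end{document}
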